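# Almost Polynomial Bond Dimensions for Finite Temperature Matrix Product States in Gapless Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the bond dimension needed by the ancilla method and by minimally entangled typical thermal states in chains that obey three inequalities of local thermodynamics with a linear specific heat. For $L$ sites, squared error $\delta$ and any fixed $\eta>0$, a bond dimension $\max\{\beta^{O(\ln\ln\beta)},(2L/\delta)^{\eta}\}$ suffices. The best earlier rigorous bound grows as a stretched exponential in $\beta$. We prove the three inequalities for hard-core bosons without nearest-neighbor repulsion.

## 1. Introduction

The cost of a matrix product state (MPS) calculation is set by its bond dimension $\chi$, and at finite temperature the main question is how fast $\chi$ grows on cooling. The two standard methods are the ancilla method [1] and minimally entangled typical thermal states (METTS) [2]. In their review, Wall and Carr [3] estimate the low temperature bond dimensions of these methods as $\chi_{\rm g.s.}^2$ and $\chi_{\rm g.s.}$, where $\chi_{\rm g.s.}$ is that of the ground state. These estimates are heuristic. Moreover, in a gapless system such as a superfluid, $\chi_{\rm g.s.}$ diverges with the system size.

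Rigorous bounds for general chains came later. Molnár et al. [4] obtained $\chi=(L/\delta)^{O(\beta)}$. The best temperature dependence known to us is that of Kuwahara, Alhambra and Anshu [5],
$$\chi=\exp\tilde O\Big(\beta^{2/3}+\sqrt{\beta\ln(L/\delta)}\Big).\tag{1}$$
Gibbs states are also exact mixtures of MPSs with a size-independent bond dimension [6], but that bound grows faster in $\beta$. Any bound close to a polynomial needs some assumption, since the thermal mutual information can grow as a power of $\beta$ [5].

For critical chains, replica calculations in conformal field theory predict a polynomial in $\beta$, both for purifications [7] and for METTS [8]. They do not give error bounds on the lattice. Other work bounds the entanglement of low energy pure states by thermodynamic quantities [9,10]. The closest to ours is that of Swingle and McGreevy [10], who assume local thermodynamics with a position-dependent temperature and bound the ground state von Neumann entropy. Such an entropy bound does not imply an efficient MPS approximation [11].

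Here we state local thermodynamics as three lattice inequalities and show that they reduce the $\beta^{2/3}$ in Eq. (1) to $\ln\beta\,\ln\ln\beta$, with an arbitrarily small power of $L/\delta$. This is the field theory prediction up to the factor $\ln\ln\beta$ in the exponent. The proof does not use translation invariance, integrability or conformal symmetry.

## 2. Methodology

### 2.1. Matrix Product States and Temperature Profiles

Consider an open chain of $L$ sites of dimension $d$, with bond $x$ joining sites $x$ and $x+1$. The Hamiltonian is $H=\sum_x h_x$, where $h_x$ acts on bond $x$. By subtracting constants and rescaling, we arrange that $\|h_x\|\le1$ and that every $h_x$ has zero expectation in a fixed ground state.

A *profile* is a sequence $b_x\ge0$, $x\in\mathbb Z$, of local inverse temperatures. We write
$$H[b]=\sum_x b_xh_x,\qquad Z[b]=\mathrm{Tr}\,e^{-H[b]}.$$
For a segment $I$ of consecutive sites, $H_I[b]$ and $Z_I[b]$ are defined using only the sites and bonds inside $I$. With our normalization $\lambda_{\min}(H_I[b])\le0$, so $Z_I[b]\ge1$. The number of thermal lengths in $I$ is measured by
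$$\Phi_I[b]=1+\sum_{x\text{ inside }I}\frac1{1+b_x}.$$
We call a profile *gentle* if, for all $x$,
$$|b_{x+1}-b_x|\le1,\qquad b_x\,|b_{x+1}-2b_x+b_{x-1}|\le1 .$$
We also fix the bump $f(u)$ that equals $1$ for $|u|\le1$, $\cos^2[\pi(|u|-1)/2]$ for $1\le|u|\le2$, and $0$ otherwise.

The chain obeys *local thermodynamics with constant $\kappa$* if the following hold.

* **(T1)** For every bond $y$ and every $\ell\ge1$, $\;\sum_x f\big((x-y)/\ell\big)h_x\ge-\kappa/\ell$.
* **(T2)** If $b$ is gentle and vanishes on the bonds leaving $I$, then $\ln Z_I[b]\le\kappa\,\Phi_I[b]$.
* **(T3)** If $b\le\beta$ is gentle and equals $\beta$ on all bonds not inside $I$, then $\ln Z[b]-\ln Z[\beta]\le\kappa\,\Phi_I[b]$.

The first says that smoothly averaged energy can fall below its ground state value by at most a Casimir energy. The other two say that a region at local temperature $T$ contributes $O(T)$ per site to $\ln Z$, as it does when the specific heat is linear.

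The ancilla method represents the vector $\Psi=e^{-\beta H/2}/\sqrt{Z[\beta]}$ in the space of operators with the Hilbert–Schmidt product. Left multiplication acts on the physical sites and right multiplication on the ancillae. For a cut at bond $c$, let $p_1\ge p_2\ge\cdots$ be the Schmidt weights, and let $\epsilon_D=\sum_{i>D}p_i$ be the discarded weight.

**Theorem.** *Assume (T1)–(T3) and let $q\ge1$. There are constants $C_q$ and $\beta_0$, depending only on $q$, $d$ and $\kappa$, such that if $\lambda=\min(\beta,L)\ge\beta_0$, then at every cut*
$$\epsilon_D(\Psi)\le D^{-q}\qquad\text{for all }D\ge\lambda^{C_q\ln\ln\lambda}.\tag{2}$$

Any state has an MPS approximation of bond dimension $\chi$ with squared error at most $2\sum_c\epsilon_\chi$, summed over cuts [12]. There is therefore an MPS $\Psi_\chi$ with $\|\Psi-\Psi_\chi\|^2\le\delta$ whenever
$$\chi\ge\max\big\{\lambda^{C_q\ln\ln\lambda},\,(2L/\delta)^{1/q}\big\}.\tag{3}$$
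For $0<\alpha<1$, take $q=2/\alpha$ and use $p_{i+1}\le\epsilon_i$. This gives $\sum_ip_i^\alpha\le\lambda^{C_q\ln\ln\lambda}+3$. Hence every Rényi entropy of $\Psi$ of fixed positive order is $O(\ln\lambda\,\ln\ln\lambda)$.

### 2.2. Real and Imaginary Time Evolution

The proof compares imaginary time evolutions by way of real time evolutions, which have light cones. We first record a Lieb–Robinson bound [13] in the form we need.

**Lemma 1.** *Let $O$ act on one bond. Suppose nearest-neighbor Hamiltonians $K$ and $\tilde K$ agree on all bonds within an integer distance $r\ge1$ of it, and their terms there have norm at most $g$. Then*
$$\|e^{itK}Oe^{-itK}-e^{it\tilde K}Oe^{-it\tilde K}\|\le2\|O\|\,(11g|t|/r)^r .$$

*Proof.* Take $t\ge0$. Let $O_k(t)$ be $O$ evolved with the terms within distance $k$, and let $\partial_k$ be the sum of the terms at distance exactly $k$. Consider any Hamiltonian that agrees with $K$ up to distance $k+1\le r$. By Duhamel's formula, it evolves $O$ to within
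$$\delta_k(t)=\int_0^t\|[\partial_{k+1},O_k(s)]\|\,ds$$
of $O_k(t)$. We have $\delta_0\le4gt\|O\|$. Since $O_{k-1}$ commutes with $\partial_{k+1}$, we also have $\delta_k(t)\le4g\int_0^t\delta_{k-1}$. Thus $\delta_{r-1}\le\|O\|(4gt)^r/r!$, and $r!\ge(r/e)^r$ gives the claim. ∎

The second tool is a boundary form of Hirschman's three-lines theorem, which was brought to matrix inequalities by Sutter, Berta and Tomamichel [14]. Define
$$\mu_0(t)=\frac{\pi/2}{\cosh\pi t-1},\qquad\mu_1(t)=\frac{\pi/2}{\cosh\pi t+1}.$$
Then $\mu_1$ is a probability density and $\mu_0(t)\le1/(\pi t^2)$.

**Lemma 2.** *Let $F$ be an entire vector-valued function, bounded on $0\le\mathrm{Re}\,z\le1$, with $F(0)\ne0$. Suppose $\|F(j+it)\|\le\|F(0)\|e^{\alpha_j(t)}$ for $j=0,1$, where the $\alpha_j$ are bounded and measurable and $\alpha_0(t)=O(t^2)$ near $0$. Then*
$$\frac{\mathrm{Re}\langle F(0),F'(0)\rangle}{\|F(0)\|^2}\le\int(\mu_0\alpha_0+\mu_1\alpha_1)\,dt .$$

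*Proof.* The function $\ln\|F\|$ is subharmonic and bounded above on the strip. For $0<\theta<1$ the Poisson formula gives
$$\ln\frac{\|F(\theta)\|}{\|F(0)\|}\le\frac{\sin\pi\theta}2\int\Big[\frac{\alpha_0(t)}{\cosh\pi t-\cos\pi\theta}+\frac{\alpha_1(t)}{\cosh\pi t+\cos\pi\theta}\Big]dt .$$
Divide by $\theta$ and let $\theta\to0$, using dominated convergence. ∎

The exponential is not operator monotone, but Lemma 2 supplies a substitute.

**Lemma 3.** *Let $0\le K\le K'$ and let $\Pi$ be a projector. If $\|e^{-K}e^{itK'}\Pi\|\le W$ for all $|t|\le\tau$, then*
$$\|e^{-K'}\Pi\|\le W^{1-\omega},\qquad\omega=\int_{|t|>\tau}\mu_1\le2e^{-\pi\tau}.$$

*Proof.* For a unit vector $Y$ in the range of $\Pi$, take $F(z)=e^{-zK}e^{-(1-z)K'}Y$. Then $\|F(it)\|=\|F(0)\|$. Also $F'(0)=(K'-K)F(0)$, so the left side in Lemma 2 is nonnegative. The norm $\|F(1+it)\|=\|e^{-K}e^{itK'}Y\|$ is at most $W$ for $|t|\le\tau$ and at most $1$ for all $t$. Hence $\ln\|F(0)\|\le(1-\omega)\ln W$. ∎

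### 2.3. The Ancilla Method

We now prove the theorem. The plan is to isolate a segment around the cut with two distant hot spots, and then to heat the cut itself, one length scale at a time, until the two sides decouple. Throughout, $C$ denotes constants that depend only on $d$ and $\kappa$. We first treat $\beta\le L$.

**The profiles.** Let $m\ge\nu\ge1$ be parameters, to be fixed at the end. Take $\beta\ge\beta_0\ge e^e$ and put
$$\sigma=e^{-m},\qquad\tau=\ln\ln\beta,\qquad R=100e^{2\nu}\tau,\qquad\Phi=R\ln\beta+m/\beta .$$
With $\beta_j=2^{-j}\beta$ and $\ell_j=R\beta_j$, define the *notch* at bond $y$ by
$$v_y=\sum_{j\ge1}v_{y,j},\qquad v_{y,j}(x)=\beta_j\,f\big((x-y)/\ell_j\big).$$
The profile $\beta-v_y$ vanishes at $y$ and equals $\beta$ for $|x-y|\ge R\beta$. On the shell $\ell_j\le|x-y|\le2\ell_j$ it equals $\beta_j(2-f)$, so
$$\frac{|x-y|}{2R}\le\beta-v_y(x)\le\frac{2|x-y|}R\qquad(|x-y|\le R\beta).\tag{4}$$

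Let $e_{y,j}=-\lambda_{\min}(H[v_{y,j}])\ge0$. By (T1), $e_{y,j}\le\kappa/R$ when $\ell_j\ge1$. When $\ell_j<1$ at most three bonds contribute, so $e_{y,j}\le3\beta_j$. Therefore
$$\sum_je_{y,j}\le C\ln\beta .\tag{5}$$

Set $r_1=\lceil R\beta+m\rceil$ and $\Delta=r_1+\lceil R\beta\rceil$, and define
$$b^{(0)}=\beta,\qquad b^{(1)}=b^{(0)}-v_{c-\Delta},\qquad b^{(2)}=b^{(1)}-v_{c+\Delta},\qquad P_j=b^{(2)}-\sum_{i=1}^jv_{c,i},$$
for $0\le j\le\infty$. A notch whose center is not a bond of the chain is omitted. The three notches have disjoint supports.

As a function of real $x$, each of these profiles has slope at most $\pi/2R$, and its value times its second derivative is at most $\pi^2/R^2$ in magnitude. Each is therefore gentle: use the slope bound where $b_x\le1$, and the second derivative bound where $b_x>1$. The same holds for their multiples by factors at most $1$.

All the profiles are at least $P_\infty$. By Eq. (4), any segment $I'$ whose bonds lie within $\Delta+R\beta$ of $c$ satisfies
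$$\Phi_{I'}[P_\infty]\le C\Phi .\tag{6}$$

Let $\Psi^{(i)}=e^{-H[b^{(i)}]/2}/\sqrt{Z[b^{(i)}]}$, and let $I$ be the segment of the chain between the bonds $c\pm\Delta$. Since $b^{(2)}$ vanishes on the bonds leaving $I$, the Schmidt weights of $\Psi^{(2)}$ at $c$ are those of $\Psi_I=e^{-H_I[P_0]/2}/\sqrt{Z_I[P_0]}$.

**An ordered family of Hamiltonians.** Let $A$ and $B$ be the parts of $I$ to the left and right of $c$. On the sites and ancillae of $I$ define
$$\mathcal K[b]\,X=\tfrac18\big(H_I[b]X+XH_I[b]\big).$$
This is a nearest-neighbor Hamiltonian whose terms have norm at most $b_x/4$. Its lowest eigenvalue is $\lambda_{\min}(H_I[b])/4$.

Because $P_\infty$ vanishes at $c$, the operator $\mathcal K[P_\infty]$ is a sum of one part on $A$ and one on $B$. Shift each part so that its lowest eigenvalue is zero, and call the results $K_A$ and $K_B$. By (T2) and Eq. (6), the shifts lie in $[0,C\Phi]$. Put
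$$K_\infty=K_A+K_B,\qquad K_j=K_\infty+\sum_{i>j}\Big(\mathcal K[v_{c,i}]+\frac{e_{c,i}}4\Big).$$
Then $0\le K_\infty\le\cdots\le K_1\le K_0$. By Eq. (5), $K_j-\mathcal K[P_j]$ is a constant in $[0,C\Phi]$.

We have $e^{-H_I[P_0]/2}=e^{-\mathcal K[P_0]}\,e^{-H_I[P_0]/4}$. The last factor has squared norm $Z_I[P_0/2]\le e^{C\Phi}$ by (T2). Since $Z_I[P_0]\ge1$,
$$\Psi_I=e^{-K_0}\xi\qquad\text{with}\quad\|\xi\|\le e^{C\Phi}.\tag{7}$$

For a nearest-neighbor Hamiltonian $K$, let $K^\circ$ be $K$ without its term on bond $c$, and set $w_K(t)=e^{itK}e^{-itK^\circ}$. This unitary is generated by the deleted term, evolved with $K$. Suppose that $K$ and $\tilde K$ agree, up to a constant, within distance $r\ge1$ of $c$, and that their terms there have norm at most $g=r/2R$. Then Lemma 1 gives, for $|t|\le\tau$,
$$\|w_K(t)-w_{\tilde K}(t)\|\le2g\tau\Big(\frac{11g\tau}{\lfloor r\rfloor}\Big)^{\lfloor r\rfloor}\le\frac r{100}\big(0.11\,e^{-2\nu}\big)^{r/2}\le e^{-\nu r}.\tag{8}$$

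To detect Schmidt tails we use antisymmetric tensor powers, a standard device in log-majorization [15]. On $k$ copies of the system, let $\Pi_k$ antisymmetrize the $k$ copies of $A$, ancillae included. Define
$$W_k(K)=\big\|(e^{-K})^{\otimes k}\,\Pi_k\big\|,\qquad W_0=1 .$$
The projector $\Pi_k$ commutes with $(U_A\otimes U_B)^{\otimes k}$ for all unitaries $U_A$ and $U_B$.

**The shortest scales.** Let $r_0=m/\nu$, and let $n$ be the number of $j\ge1$ with $\ell_j\ge r_0$. Then $n\le\log_2(R\beta)$ and $\ell_n<2r_0$. By Eq. (4), the terms of $K_n$ within $2r_0$ of $c$ have norm at most $r_0/R$. Apply Eq. (8) with $\tilde K$ equal to the sum of those terms. For $|t|\le\tau$, it places $w_{K_n}(t)$ within $\sigma$ of a unitary $\tilde w$ that touches at most $3r_0$ sites of $A$.

By (T2), the number of eigenvalues of $K_A$ below $m$ is at most
$$e^{m/\nu}\,\mathrm{Tr}\,e^{-K_A/\nu}\le e^{m/\nu}Z_A[P_\infty/8\nu]^2\le e^{m/\nu+C\nu\Phi}.$$
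Act on the corresponding eigenvectors with all operators on the touched sites of $A$ and their ancillae, and let $Q$ project onto the resulting span. This multiplies the dimension by at most $d^{12r_0}$. Hence
$$N:=m\,\mathrm{rank}\,Q\le m\,e^{Cm/\nu+C\nu\Phi}.\tag{9}$$
The projector $Q$ commutes with $\tilde w$, and $\|e^{-K_\infty}(1-Q)\|\le\sigma$. It follows that
$$e^{-K_\infty}w_{K_n}(t)=e^{-K_\infty}\tilde w\,Q+E,\qquad\|E\|\le2\sigma .$$

Expand the $k$th tensor power of this sum. A term with more than $\mathrm{rank}\,Q$ factors of $Q$ annihilates $\Pi_k$. Also, $e^{itK_n^\circ}$ is a product unitary. Thus
$$\big\|(e^{-K_\infty}e^{itK_n})^{\otimes k}\Pi_k\big\|\le\sum_{i\le\mathrm{rank}\,Q}\binom ki(2\sigma)^{k-i}\le e^N(3\sigma)^k .$$
We apply Lemma 3 to the sums of $K_\infty$ and of $K_n$ over the $k$ copies. For all $k\ge0$ it gives
$$W_k(K_n)\le e^Ns_n^k,\qquad s_n=3\sigma^{1-\omega}.$$

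**From one scale to the next.** Let $1\le j\le n$. Suppose that $W_k(K_j)\le e^Ns_j^k$ for all $k$, with $s_j\ge\sigma$.

Within $\ell_j$ of $c$ we have $P_{j-1}=2P_j=2\beta_j$. Equation (8) therefore applies to $K_{j-1}$ and $2K_j$ with $r=\ell_j\ge r_0$. For $|t|\le\tau$ it gives
$$e^{-K_j}e^{itK_{j-1}}=e^{2itK_j}e^{-K_j}U+E,\qquad U=e^{-2itK_j^\circ}e^{itK_{j-1}^\circ},\qquad\|E\|\le\sigma .$$
This is the central step. Near the cut the two evolutions differ only by a rescaling of time, so the mismatch $U$ is a product unitary and creates no entanglement.

Expand the $k$th tensor power again. In a term with $i$ factors of $E$, write $\Pi_k=(\Pi_{k-i}\otimes1)\Pi_k$, where $\Pi_{k-i}$ acts on the other copies. That term then has norm at most $\sigma^iW_{k-i}(K_j)$. The sum of all terms is at most $e^N(s_j+\sigma)^k$. Lemma 3 yields
$$W_k(K_{j-1})\le e^Ns_{j-1}^k,\qquad s_{j-1}=2s_j^{1-\omega}\ge\sigma .$$

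Our choice of $\tau$ gives $\omega\le2(\ln\beta)^{-\pi}$. Hence $(n+1)\omega\le1/2$ once $\beta_0$ is large in terms of $\nu$. Iterating down to $j=1$, we obtain
$$s_0\le3\cdot2^n\sigma^{(1-\omega)^{n+1}}\le3R\beta\,e^{-m/2}.$$

Let $p_i$ now denote the Schmidt weights of $\Psi_I$. Then
$$\|\Pi_D\Psi_I^{\otimes D}\|^2=\frac1{D!}\sum_{i_1,\dots,i_D\text{ distinct}}p_{i_1}\cdots p_{i_D}\ge\frac{\epsilon_D^D}{D!},$$
because each successive sum omits fewer than $D$ weights. By Eq. (7), the left side is at most $W_D(K_0)^2\|\xi\|^{2D}$. Taking $D$th roots gives
$$\epsilon_D(\Psi^{(2)})\le D\,e^{C\Phi-m}\qquad\text{for }D\ge N.\tag{10}$$

**Removing the outer notches.** It remains to pass from $\Psi^{(2)}$ to $\Psi^{(0)}=\Psi$ with no loss that depends on $L$. Comparison with a decoupled Gibbs state through locality estimates is also used in work on the Markov property [16].

Fix $i\in\{0,1\}$, and suppose the notch $b^{(i)}-b^{(i+1)}$ is present. Write $\Psi^{(i)}=e^{-G'/2}$ and $\Psi^{(i+1)}=e^{-G/2}$, and set
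$$T=G'-G=H[b^{(i)}-b^{(i+1)}]-\ln\frac{Z[b^{(i+1)}]}{Z[b^{(i)}]}.$$
Equation (5) gives $Z[b^{(i)}]\ge e^{-C\Phi}Z[\beta]$, and (T3) gives $Z[b^{(i+1)}]\le e^{C\Phi}Z[\beta]$. Using Eq. (5) once more, $T\ge-\Gamma$ with $\Gamma=C\Phi$.

Let $Q'$ act on the side of $c$ opposite to this notch, and project onto the complement of the $D$ leading Schmidt vectors of $\Psi^{(i+1)}$. Put
$$\epsilon=\|Q'\Psi^{(i+1)}\|^2=\epsilon_D(\Psi^{(i+1)}),\qquad p=\|Q'\Psi^{(i)}\|^2\ge\epsilon_D(\Psi^{(i)}).$$
We may assume $p>0$. Consider
$$F(z)=Q'\big(e^{-(1-z)G'/2}e^{-zG/2}\big).$$
Hölder's inequality gives $\|F\|\le1$ on the strip. Right multiplication by $T$ commutes with $Q'$, so $F'(0)=F(0)T/2$. The left side in Lemma 2 is therefore at least $-\Gamma/2$.

With $u_t=e^{itG'/2}e^{-itG/2}$, the boundary values are
$$F(it)=Q'(\Psi^{(i)}u_t),\qquad F(1+it)=Q'(u_t\Psi^{(i+1)}).$$
The unitary $u_t$ is generated by $\frac12e^{itG'/2}Te^{-itG'/2}$. The bond terms of $T$ have total norm at most $r_1^2$ and lie farther than $r_1\ge100\beta$ from $c$. In this generator, replace $G'$ by its terms on the notch's side of $c$. The resulting unitary $\tilde u_t$ is supported on that side. By Lemma 1, for $|t|\le2$,
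$$\|u_t-\tilde u_t\|\le r_1^2(0.11)^{r_1}t^2\le\sigma t^2 .$$
Multiplication by $\tilde u_t$ on either side commutes with $Q'$. So for $|t|\le2$,
$$\|F(it)\|\le\sqrt p+\sigma t^2,\qquad\|F(1+it)\|\le\zeta:=\sqrt\epsilon+4\sigma .$$

For $|t|>2$ we use $\|F\|\le1$. The weights of this range under $\mu_0$ and $\mu_1$ are $\omega_0=\coth\pi-1$ and $\omega_1=1-\tanh\pi$, both below $0.004$. Lemma 2 now gives
$$(1+\omega_0)\ln\sqrt p\le\frac\Gamma2+(1-\omega_1)\ln\zeta+\frac{4\sigma}{\pi\sqrt p}.$$
If $\sqrt p\ge4\sigma$ and $\zeta<1$, this implies $p\le e^{\Gamma+1}\zeta^{1.98}$. In the remaining cases that inequality is immediate. Applying it for $i=1$ and then for $i=0$, starting from Eq. (10), we find
$$\epsilon_D(\Psi)\le D\,e^{C\Phi-0.98m}\qquad\text{for }D\ge N.\tag{11}$$

**Choice of parameters.** Let $C_1\ge1$ bound the constants in Eqs. (9) and (11). Set
$$\nu=16qC_1,\qquad m=4q\ln D,$$
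and require also $\beta_0\ge16qC_1\nu$. Suppose that
$$\ln D\ge4C_1\nu R\ln\beta=C_q\ln\beta\,\ln\ln\beta ,$$
which defines $C_q$. Then $m\ge\nu$. Each of the four quantities $\ln m$, $C_1m/\nu$, $C_1\nu R\ln\beta$ and $C_1\nu m/\beta$ is at most $\frac14\ln D$. Hence $N\le D$ and $C_1\Phi\le\ln D$. Equation (11) becomes $\epsilon_D\le D^{2-3.9q}\le D^{-q}$.

For $\beta>L$, build the profiles with $L$ in place of $\beta$. Both outer notches are then absent, and $I$ is the whole chain. Since $H\ge0$ and $Z[\beta]\ge1$, we can write $\Psi=e^{-\mathcal K[L]}\xi'$ with $\|\xi'\|^2\le Z[L/2]$. Thus Eq. (7) holds for $\Psi$, and Eq. (10) follows as before. This completes the proof. ∎

### 2.4. Minimally Entangled Typical Thermal States

The bound passes to METTS because they result from measuring the ancillae, as was used for entropies in [8]. Let $\{|i\rangle\}$ be any product basis. The METTS $|\phi(i)\rangle=\Psi|i\rangle/\sqrt{\pi_i}$ has probability $\pi_i=\|\Psi|i\rangle\|^2$.

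Regarded as an operator, $\Psi_\chi$ is a matrix product operator of bond dimension $\chi$. Hence $\Psi_\chi|i\rangle$ is an MPS of bond dimension at most $\chi$, and
$$\sum_i\pi_i\,\Big\|\,|\phi(i)\rangle-\pi_i^{-1/2}\Psi_\chi|i\rangle\Big\|^2=\|\Psi-\Psi_\chi\|^2\le\delta .$$
The bond dimension in Eq. (3) thus represents the METTS ensemble with mean squared error $\delta$, in every product collapse basis.

## 3. Validity issues

The theorem is conditional on (T1)–(T3), and it uses (T2) and (T3) only for the explicit profiles of Sec. 2.3 and their multiples. In conformal field theory the analog of (T1) is a theorem [17], and states with smooth temperature profiles can be treated exactly [18]. We therefore expect the conditions to hold in Luttinger liquids, including the superfluid phase of the model studied in [3]. For that model we prove them only at $V=0$.

When $L=O(\beta\ln\beta)$, condition (T3) can be dropped. Indeed, (T2) for the whole chain and $Z[\beta]\ge1$ give (T3) up to an extra term $\kappa L/\beta$, which is absorbed in $\Phi$.

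The result bounds the size of accurate representations. It does not control the accumulation of truncation errors during imaginary time evolution, or the autocorrelation time of METTS. The constants are far too large to resolve the factor of two between the ancilla and METTS exponents found numerically in [8].

The factor $\ln\ln\beta$ comes from keeping the loss $\omega$ in Lemma 3 small over $O(\ln\beta)$ scales. We have not been able to remove it.

## 4. Application: Local Thermodynamics of Hard-core Bosons

We verify (T1)–(T3), with an absolute constant $\kappa$, for the hard-core extended Bose–Hubbard model at $V=0$. We work at half filling in the grand canonical ensemble, with
$$h_x=-\tfrac12(\hat a_x^\dagger\hat a_{x+1}+\mathrm{H.c.})-\gamma_x .$$
Here $\gamma_x$ is the ground state expectation of the hopping term, so $|\gamma_x|\le1/2$. This model can also be studied by free fermion methods. Its role here is to show that the conditions hold uniformly in $L$ for a gapless lattice superfluid.

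After a Jordan–Wigner transformation, $H[b]$ has a tridiagonal one-particle matrix $M[b]$ with off-diagonal entries $-b_x/2$. Then
$$\ln Z[b]=-E[b]+\mathrm{Tr}\,\varphi(M[b]),\qquad\varphi(s)=\ln(1+e^{-|s|}),\tag{12}$$
where $E[b]=\lambda_{\min}(H[b])$. The same formula holds on any segment.

**The energy term.** We use a version of the IMS localization formula [19]. Let $M_-\ge0$ be the negative part of $M=M[1]$. The ground state fills the negative modes, so $(M_-)_{yy}=-(\gamma_{y-1}+\gamma_y)/2$, with $\gamma_0=\gamma_L=0$.

Let $g$ be the diagonal matrix with entries $g_y=\sqrt{(b_{y-1}+b_y)/2}$. The profile $g_xg_{x+1}$ has one-particle matrix $gMg\ge-gM_-g$. Its lowest energy is therefore at least
$$-\mathrm{Tr}\,gM_-g-\sum_xg_xg_{x+1}\gamma_x=\tfrac12\sum_x\gamma_x(g_{x+1}-g_x)^2 .$$
It differs from $b$ by
$$b_x-g_xg_{x+1}=\tfrac12(g_{x+1}-g_x)^2-\tfrac14(b_{x+1}-2b_x+b_{x-1}).$$
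Since $\|h_x\|\le1$, we conclude that
$$E[b]\ge-\sum_x\Big[(g_{x+1}-g_x)^2+|b_{x+1}-2b_x+b_{x-1}|\Big].\tag{13}$$

For the bump in (T1), $\sqrt f$ is Lipschitz and $f''$ is bounded. The sum in Eq. (13) then has $O(\ell)$ terms of size $O(\ell^{-2})$, which proves (T1).

For a gentle profile, each term is at most $C/(1+b_x)$, and it vanishes where $b$ is locally constant. This gives $-E[b]\le C\Phi_I[b]$ in the setting of (T3). It gives the same bound in the setting of (T2), after we set $b$ to zero beyond the bonds leaving $I$.

**The thermal term.** We claim that for every gentle $b$ and every segment $I$,
$$\mathrm{Tr}\,\varphi(M_I[b])\le C\Phi_I[b].\tag{14}$$
Deleting a bond is a rank two perturbation, and $\varphi$ has total variation $2\ln2$. By interlacing, each deletion changes the trace by at most $4\ln2$.

Divide $I$ into blocks from the left. At the first remaining site $y$, take a single site if $b_y<8$ or if $y$ is the last site. Otherwise take $2k$ sites, with $k\le b_y/8$ as large as fits in $I$. All but two of the blocks account for at least a fixed amount of $\Phi_I[b]$, so there are at most $C\Phi_I[b]$ blocks. It remains to show that each contributes at most a constant.

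A single site contributes $\ln2$. On a block of $2k$ sites the profile stays within $b_y/4$ of $b_y$, and the odd and even sites are coupled by a $k\times k$ bidiagonal matrix. Each nonzero entry of its inverse is, up to sign, $2/b_x$ for some bond $x$ times fewer than $k$ ratios of adjacent couplings. Each ratio is at most $1+4/(3b_y)$, so the entries are at most $C/b_y$. Since $\varphi(s)\le s^{-2}$, the block contributes at most $Ck^2/b_y^2\le C$. This proves Eq. (14), and with Eq. (12) it proves (T2).

For (T3), note that $E[\beta]=0$. Delete the bonds leaving $I$ in both $M[b]$ and $M[\beta]$, which changes each trace by at most a constant. The contributions from outside $I$ then cancel, and $\mathrm{Tr}\,\varphi(M_I[\beta])\ge0$. Equations (12)–(14) now give (T3).

Equations (2) and (3) therefore hold for this model with no further assumption.

## Keywords

Bond dimension; purification; METTS; local thermodynamics; hard-core bosons.
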